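\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gH}{\mathfrak H}
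\newcommand{\cC}{\mathscr C}
\newcommand{\cP}{\mathscr P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bfm}{\mathbf m}
\newcommand{\rp}{\trianglelefteq^{\mathrm{rp}}}
\renewcommand{\thesubsection}{\arabic{section}(\Alph{subsection})}

\begin{document}

\title{The cut spectrum of a reduced power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah showed that a regular reduced power of a linear order can have an asymmetric pre-cut and no symmetric one. We determine all possible spectra of pre-cuts: every symmetric set of pairs of regular cardinals that omits $(\aleph_0,\aleph_0)$ occurs. If the two cardinals in each pair are far enough apart, the filter can moreover give atomic saturation for every countable $(T,\Delta)$ without $\SOP_3$. If they are close this is impossible, because a form of $\mathfrak p=\mathfrak t$ does hold for filters. Under GCH the two results give an exact criterion for a single cut type.
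\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad Every spectrum occurs
\begin{quote}
[Freely filling gaps of other types never fills a given gap. This proves Theorem A.]
\end{quote}

\noindent\S2\quad Prescribed cuts together with saturation
\begin{quote}
[A generic gap of wide type also survives the realization of all $\NSOP_3$ types. This is the main step toward Theorem B.]
\end{quote}

\noindent\S3\quad When symmetric cuts do suffice
\begin{quote}
[We relate cuts to trees, complete the proof of Theorem B, and prove Theorem C.]
\end{quote}

\noindent\S4\quad Sharpness and consequences
\begin{quote}
[We find the exact range under GCH and apply the results to the order $\rp_\lambda$.]
\end{quote}

\section{Introduction}

\subsection{Background and results}

Let $D$ be a regular filter on an infinite cardinal $\lambda$. Its \emph{cut spectrum} $\cC(D)$ is the set of pairs $(\kappa,\theta)$ of infinite regular cardinals $\le\lambda$ such that $(\mathbb Q,<)^\lambda/D$ has a $(\kappa,\theta)$-pre-cut. This means an increasing $\kappa$-sequence below a decreasing $\theta$-sequence, with no element between them.

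For ultrafilters the spectrum is strongly constrained. In the work proving $\mathfrak p=\mathfrak t$, Malliaris and Shelah \cite{MS16} showed that a non-empty spectrum contains a pair $(\kappa,\kappa)$. See also Golshani--Shelah \cite{GS}. Shelah \cite[Theorem 4.11]{Sh1064} showed that this fails for filters. His theorem gives, for regular $\theta_1,\theta_2\le\lambda$ not both countable, a filter with $(\theta_1,\theta_2)\in\cC(D)$ such that every member of $\cC(D)$ has both $\theta_1$ and $\theta_2$ among its entries. He also remarks that the set of non-symmetric pre-cuts can be controlled. When $\theta_1=\theta_2$ the theorem says nothing about the pairs $(\theta_1,\kappa)$, and the limit step \cite[Claim 4.8]{Sh1064} does not cover stages of cofinality $\theta_1$. Our first result is the complete classification.

\begin{thmA}
A set $C$ of pairs of infinite regular cardinals $\le\lambda$ equals $\cC(D)$ for some regular filter $D$ on $\lambda$ if and only if $C$ is symmetric and $(\aleph_0,\aleph_0)\notin C$.
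\end{thmA}

Most of the paper concerns a harder question: how much saturation is compatible with a given spectrum? A filter that is good for a pair $(T,\Delta)$ with $\SOP_3$ has empty spectrum, by \cite[Conclusion 2.10]{Sh1064}. (Definitions are in \ref{pairs}; $\Delta$ is always countable.) So the most one can ask of a filter with non-empty spectrum is goodness for all $\NSOP_3$ pairs. Here cardinal arithmetic enters.

\begin{definition}
Let $\kappa<\theta$ be infinite regular cardinals.

1) $(\kappa,\theta)$ is \emph{wide} if $\kappa>\aleph_0$ and for each $\mu<\theta$ there is a family of fewer than $\theta$ sets such that every subset of $\mu$ of size $\le\kappa$ is the union of fewer than $\kappa$ of them.

2) $(\kappa,\theta)$ is \emph{narrow} if for some $\mu<\theta$ there are $\theta$ functions from $\kappa$ to $\mu$, any two of which agree only on a bounded set.
\end{definition}

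Wideness is a bound on the revised power of \cite{Sh460}. For uncountable $\kappa$ it holds whenever $\mu^\kappa<\theta$ for all $\mu<\theta$, for instance when $\theta=(2^\kappa)^+$.

\begin{thmB}
Let $C$ be a non-empty symmetric set consisting of wide pairs of cardinals $\le\lambda$ and their reverses. There is a regular filter $D$ on $\lambda$ with $\cC(D)=C$ which is good for exactly the $\NSOP_3$ pairs $(T,\Delta)$.
\end{thmB}

Some such hypothesis is needed, because part of the Malliaris--Shelah theorem survives for filters. Say that $D$ \emph{glues} if the following holds for any $\le\lambda$ functions $w_s:\lambda\to\omega$ and sets $E_s\subseteq\lambda$: if each two $w_s,w_t$ agree on $E_s\cap E_t$ modulo $D$, then one function agrees with each $w_s$ on $E_s$ modulo $D$. Every ultrafilter glues. For filters, gluing is saturation for a single formula in the language of equality.

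\begin{thmC}
Let $D$ be a regular filter on $\lambda$ that glues, and let $(\kappa,\theta)$ be narrow with $\theta\le\lambda$. If $\cC(D)$ contains neither $(\theta,\theta)$ nor a pair with both entries below $\theta$, then $(\kappa,\theta)\notin\cC(D)$.
\end{thmC}

In \S4 we deduce that, under GCH and for $\kappa\le\theta$, the set $\{(\kappa,\theta),(\theta,\kappa)\}$ is the spectrum of a filter good for all $\NSOP_3$ pairs exactly when $\aleph_0<\kappa<\theta$ and $\theta$ is not the successor of a cardinal of cofinality $\kappa$. We also consider Shelah's conjecture \cite[0.4]{Sh1064} that maximality is equivalent to $\SOP_3$. For a fixed $\lambda$ it fails when $\lambda\le\aleph_2$, holds when $\lambda>2^{\aleph_1}$, and is independent of ZFC when $\lambda=\aleph_3$. Finally, his conjecture \cite[0.5]{Sh1064} on stable theories is false.

The free extensions of Boolean algebras that we use come from \cite[\S4]{Sh1064}, and the passage to filters on $\lambda$ comes from \cite{MS13}. The first step in the proof of Theorem C adapts the tree of finite sets with distance bounds from \cite{MS16}.

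\subsection{Further questions}

Theorem A is complete. The corresponding classification with saturation is not, and we leave two points open.

\begin{question}
Suppose $\aleph_0<\kappa<\theta$ and $(\kappa,\theta)$ is neither wide nor narrow (so GCH fails). When does the conclusion of Theorem B hold for this pair?
\end{question}

\begin{question}
For filters good for all $\NSOP_3$ pairs, which narrow pairs can occur in the presence of smaller cuts?
\end{question}

\subsection{Preliminaries}

Fix $\lambda$. We write $\bfm=(\gB,D)$ for a complete Boolean algebra with a proper filter. A filter on $\lambda$ is the case $\gB=\cP(\lambda)$. In that case ``a.e.''\ means ``on a set in $D$'', and $[f<g]$ denotes $\{j<\lambda:f(j)<g(j)\}$.

\begin{definition}\label{problems}
1) A \emph{problem} in $\bfm$ on a set $X$, where $|X|\le\lambda$, is a decreasing map $\ba:[X]^{<\omega}\to D$ with $\ba(\emptyset)=1$. A \emph{solution} is a family $\langle\bb_s:s\in X\rangle$ in $D$ with $\bigwedge_{s\in u}\bb_s\le\ba(u)$ for all $u$. A filter on $\lambda$ is \emph{good} if all its problems have solutions.

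2) $I(\kappa,\theta)$ is the linear order consisting of increasing \emph{left points} $l_\alpha$ ($\alpha<\kappa$), followed by decreasing \emph{right points} $r_\beta$ ($\beta<\theta$). We call this its \emph{standard} order.

3) A \emph{$(\kappa,\theta)$-gap} in $\bfm$ is a family of elements $[s<t]\in\gB$, for distinct $s,t\in I(\kappa,\theta)$, such that $[t<s]=-[s<t]$, $[s<t]\wedge[t<t']\le[s<t']$, and $[s<t]\in D$ when $s<t$. For finite $u$ put
\[
\st(u)=\bigwedge\{[s<t]:s<t\text{ in }u\}\in D .
\]
We regard a gap as the problem $\ba(u)=\bigwedge\{[l_\alpha<r_\beta]:l_\alpha,r_\beta\in u\}$.

4) $\cC(\bfm)$ is the set of pairs $(\kappa,\theta)$ of infinite regular cardinals $\le\lambda$ such that some $(\kappa,\theta)$-gap in $\bfm$ has no solution.

5) A problem $\ba$ on $X$ is \emph{tame} if $X$ is an increasing union $\bigcup_{h<\omega}X_h$, and for each $h$ there is $n$ such that for all $u_p,v_p\in[X_h]^{\le h}$ ($p<n$),
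\[
\bigwedge_{k\le n}\ba\Bigl(\bigcup_{p<k}u_p\cup\bigcup_{k\le q<n}v_q\Bigr)\le\bigvee_{q\le p<n}\ba(u_p\cup v_q).
\]
\end{definition}

\begin{observation}\label{basic}
1) A gap is solvable if its restriction to unbounded sets of indices on the two sides is solvable.

2) $\cC(\bfm)$ is symmetric and omits $(\aleph_0,\aleph_0)$.

3) Let $D$ be regular on $\lambda$. Let $P_s(j)\subseteq Y\ne\emptyset$ for $s\in X$, $j<\lambda$, and suppose $\ba(u)=\{j:\bigcap_{s\in u}P_s(j)\neq\emptyset\}$ is a problem. Then $\ba$ is solvable iff some $f\in Y^\lambda$ satisfies $f(j)\in P_s(j)$ a.e., for each $s$.

4) Let $D$ be regular on $\lambda$ and let $J$ be an infinite linear order. If every $(\kappa,\theta)$-gap is solvable, then every weakly increasing map $I(\kappa,\theta)\to J^\lambda/D$ has an element between its two sides. Otherwise some strictly increasing one has none. In particular our two definitions of $\cC(D)$ agree.
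\end{observation}

\begin{proof}
1) For an omitted point $s$ use $\bb_{s'}\wedge\st(\{s,s'\})$, where $s'$ is a retained point of larger index on the same side.

2) For symmetry, reverse the order. An $(\aleph_0,\aleph_0)$-gap is solved by $\bb_{l_n}=\bb_{r_n}=\st(\{l_k,r_k:k\le n\})$.

3) Such an $f$ gives a solution. Conversely, by regularity a solution can be shrunk so that each $j$ lies in only finitely many $\bb_s$. Choose $f(j)$ in the corresponding sets $P_s(j)$.

4) A weakly increasing family $\langle f_s/D\rangle$ gives the gap
\[
[s<t]=\{j:(f_s(j),s)<_{\rm lex}(f_t(j),t)\},
\]
and we apply (3). Conversely, a gap gives a linear order $<_j$ on $I(\kappa,\theta)$ for each $j$. Take a point-finite family of sets $A_s\in D$, and let $s\mapsto f_s(j)$ embed the finite order $(\{s:j\in A_s\},<_j)$ into $J$. An element between the two sides would give a solution.
\end{proof}

\begin{definition}\label{pairs}
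A \emph{pair} $(T,\Delta)$ consists of a complete theory and a countable set of formulas $\varphi(\bar x,\bar y)$ with a common finite $\bar x$. As in \cite[0.15]{Sh1064}, the formulas of $\Delta$ are treated as atomic in reduced powers.

1) A regular filter $D$ on $\lambda$ is \emph{good for} $(T,\Delta)$ if, for all $M\models T$, every finitely satisfiable set of $\le\lambda$ instances of $\Delta$ in $M^\lambda/D$ is realized. We write $(T_1,\Delta_1)\rp_\lambda(T_2,\Delta_2)$ if every regular filter on $\lambda$ good for the second pair is good for the first.

2) $(T,\Delta)$ has $\SOP_3$ if there are finite conjunctions $\varphi,\psi$ of formulas from $\Delta$ such that for each $n$ there are $\bar a_p,\bar b_p$ ($p<n$) in a model of $T$ satisfying:
\begin{enumerate}
\item[(a)] $\{\varphi(\bar x,\bar a_p):p<k\}\cup\{\psi(\bar x,\bar b_q):k\le q<n\}$ is consistent for each $k\le n$;
\item[(b)] $\{\varphi(\bar x,\bar a_p),\psi(\bar x,\bar b_q)\}$ is inconsistent for $q\le p$.
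\end{enumerate}
Otherwise it is $\NSOP_3$.
\end{definition}

Part (2) is the negation-free form of $\SOP_3$ that goes back to \cite[2.19]{Sh500}; compare \cite{DGK}. It is the meaning we give to the term in the conjecture mentioned above. For whole theories $\SOP_2$ and $\SOP_3$ coincide, by Chernikov \cite{Ch}. For pairs they do not: the formula $y\trianglelefteq x$ of a tree is $\NSOP_3$, see \ref{star}.

\begin{observation}\label{tame}
Let $D$ be regular on $\lambda$.

1) If all tame problems are solvable, $D$ is good for every $\NSOP_3$ pair.

2) If $D$ is good for some $\SOP_3$ pair, then $\cC(D)=\emptyset$.
\end{observation}

\begin{proof}
1) A $\Delta$-type $X$ gives a problem as in \ref{basic}(3). Let $X_h$ consist of the instances of the first $h$ formulas of $\Delta$. If tameness fails at $h$, then at suitable coordinates we find arbitrarily long patterns (a), (b) made of conjunctions of finitely many shapes. Subsequences of such patterns are again patterns, so we may fix the shapes and obtain $\SOP_3$.

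2) Given a gap, take $A_s$ and $<_j$ as in the proof of \ref{basic}(4). At coordinate $j$, assign to the $p$-th point of $(\{s:j\in A_s\},<_j)$ the formula $\varphi(\bar x,\bar a_p)$ if it is a left point and $\psi(\bar x,\bar b_p)$ otherwise. The resulting type is finitely satisfiable by (a). A realization yields a solution by (b).
\end{proof}

\begin{fact}[the Existence Theorem of \cite{MS13}]\label{exist}
If $\gB$ is a complete $\lambda^+$-c.c.\ Boolean algebra of size $\le2^\lambda$, there is a surjective homomorphism $\mathbf j:\cP(\lambda)\to\gB$ such that $\mathbf j^{-1}(1)$ is a regular good filter.
\end{fact}

The next claim is the case of separation of variables (\cite{MS13}, \cite[3.8]{Sh1064}) that we need.

\begin{claim}\label{transfer}
Let $\bfm=(\gB,D)$, with $\gB$ and $\mathbf j$ as in \ref{exist}. Then $D^*=\mathbf j^{-1}[D]$ is regular and $\cC(D^*)=\cC(\bfm)$. If all tame problems in $\bfm$ are solvable, so are those of $D^*$.
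\end{claim}

\begin{proof}
$D^*$ is regular because it contains $K=\mathbf j^{-1}(1)$. The map $\mathbf j$ preserves problems, gaps, tameness and solutions. Suppose $\ba$ is a problem of $D^*$ and $\langle\mathbf j(B_s)\rangle$ solves $\mathbf j\circ\ba$. Then
\[
u\mapsto\bigcap_{v\subseteq u}\Bigl(\ba(v)\cup\bigl(\lambda\setminus\textstyle\bigcap_{s\in v}B_s\bigr)\Bigr)
\]
is a problem of $K$. If $\langle A_s\rangle$ solves it, then $\langle A_s\cap B_s\rangle$ solves $\ba$.

It remains to lift a gap from $\bfm$. Choose preimages of the elements $[s<t]$. For finite $u$, the set of $j$ at which they define a linear order on $u$ lies in $K$. Let $\langle A_s\rangle$ solve this problem of $K$. For each $j$, extend the linear order thus defined on $\{s:j\in A_s\}$ to all points. This gives a gap of $D^*$ whose image is the given one.
\end{proof}

\section{Every spectrum occurs}

Fix a symmetric set $C$ as in Theorem A, omitting $(\aleph_0,\aleph_0)$.

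\begin{definition}
A \emph{free iteration} is a sequence $\bfm_i=(\gB_i,D_i)$, $i\le2^\lambda$, with problems $\ba^i$ in $\bfm_i$ on sets $X^i$, built as follows.
\begin{enumerate}
\item[(a)] Let $\Omega$ be the product, over $(\kappa,\theta)\in C$ with $\kappa\le\theta$, of the compact spaces of all linear orders on the set $I(\kappa,\theta)$. Then $\gB_0$ is the regular open algebra of $\Omega$, and $D_0$ is generated by the clopen neighbourhoods of the point all of whose coordinates are standard. The clopen sets $[s<t]$ of the coordinate $(\kappa,\theta)$ form the \emph{generic $(\kappa,\theta)$-gap}.
\item[(b)] $\gB_{i+1}$ is the completion of the algebra freely generated over $\gB_i$ by elements $y^i_s$ ($s\in X^i$) subject to $y^i_u:=\bigwedge_{s\in u}y^i_s\le\ba^i(u)$. The filter $D_{i+1}$ is generated by $D_i$ and the $y^i_s$.
\item[(c)] For limit $\delta$, $\gB_\delta$ is the completion of $\bigcup_{i<\delta}\gB_i$, and $D_\delta$ is generated by $\bigcup_{i<\delta}D_i$.
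\end{enumerate}
\end{definition}

\begin{claim}\label{iter}
1) For $\bc\in\gB_i$ we have $\bc\wedge y^i_u=0$ iff $\bc\wedge\ba^i(u)=0$.

2) For $i<\delta$, $\gB_i$ is a complete subalgebra of $\gB_\delta$ and $D_\delta\cap\gB_i=D_i$. All these algebras are $\lambda^+$-c.c.\ and of size $\le2^\lambda$.

3) Let a kind of problem be given: the gaps of certain types, with or without the tame problems. There is a free iteration using only problems of that kind in which every problem of that kind in $\bfm_{2^\lambda}$ is solvable.
\end{claim}

\begin{proof}
The ultrafilters of the algebra in (b), before completion, are the pairs $(G,S)$ where $G$ is an ultrafilter of $\gB_i$, $S\subseteq X^i$, and $\ba^i(u)\in G$ for all finite $u\subseteq S$. Taking $S=u$ shows that, for finite $v$ disjoint from $u$,
\[
\bc\wedge y^i_u\wedge\bigwedge_{s\in v}-y^i_s>0\iff\bc\wedge\ba^i(u)>0 .
\]
This gives (1). It also shows that $\gB_i$ is a complete subalgebra of $\gB_{i+1}$ and that $D_{i+1}\cap\gB_i=D_i$. There are at most $\lambda$ pairs $(u,v)$, so the chain condition is preserved. It holds in $\gB_0$, as $\Omega$ has weight $\le\lambda$, and it is preserved at the limits of a finite support iteration \cite[Ch.~16]{Je}. The rest of (2) follows by induction.

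Since $\cf(2^\lambda)>\lambda$, every problem of the last algebra appears at an earlier stage. Up to renaming, each stage has at most $2^\lambda$ problems. So (3) follows by bookkeeping.
\end{proof}

When $\ba^i$ is a gap we write $\st^i$ for its function $\st$.

\begin{claim}\label{keep}
Let $(\kappa,\theta)\in C$ with $\kappa\le\theta$. Suppose each $\ba^i$ is a gap of some type $(\mu,\nu)$ with $\{\mu,\nu\}\ne\{\kappa,\theta\}$. Then the generic $(\kappa,\theta)$-gap has no solution in any $\bfm_\delta$.
\end{claim}

\begin{proof}
Otherwise let $\delta$ be least such that there is a solution $\langle\bb_s\rangle$.

\emph{Case 1: $\delta=0$.} Choose finite sets $F_s\ni s$ such that $\bb_s$ contains every point of $\Omega$ that is standard on $F_s$ and standard in the other coordinates. As $\theta$ is uncountable, $\theta$ of the sets $F_{r_\beta}$ form a $\Delta$-system, with root $R$. Choose a left point $s$ above all left points of $R$. Then choose $t=r_\beta$ from the system, below all right points of $R$, with $F_s\cap F_t\subseteq R$. Thus $F_s\cap F_t$ misses the interval $[s,t]$. Within this interval, move the points of $F_t$ to the front. The new order is standard on $F_s$ and on $F_t$ and puts $t$ before $s$. This contradicts $\bb_s\wedge\bb_t\le[s<t]$.

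\emph{Case 2: $\delta=i+1$.} We may assume $\bb_s=\bc_s\wedge y^i_{u_s}$ with $\bc_s\in D_i$. By \ref{iter}(1), for $s$ left and $t$ right,
\[
\bc_s\wedge\bc_t\wedge\ba^i(u_s\cup u_t)\le[s<t].
\]
A function between two different regular cardinals is bounded on an unbounded set. We use this to thin out the two sides and to choose a finite $Z\subseteq I(\mu,\nu)$.

Suppose one of $\mu,\nu$, say $\mu$, is not in $\{\kappa,\theta\}$. Thin out so that a single left point $z$ lies above the left points of all the $u_s$, and put $Z=\{z\}$. Otherwise $\mu=\nu$ and $\kappa\ne\theta$. Thin out the side whose length is not $\mu$, so that all indices occurring in its sets $u_s$ are below some $\xi<\mu$, and put $Z=\{l_\xi,r_\xi\}$.

In both cases, a left point from one of $u_s,u_t$ and a right point from the other are separated by a point of $Z$. So $\st^i(u_s\cup Z)\wedge\st^i(u_t\cup Z)\le\ba^i(u_s\cup u_t)$. By \ref{basic}(1), the elements $\bc_s\wedge\st^i(u_s\cup Z)$ give a solution in $\bfm_i$, a contradiction.

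\emph{Case 3: $\delta$ is a limit.} We may assume all $\bb_s\in\bigcup_{i<\delta}D_i$. Let $\pi_i(\bb)$ be the least element of $\gB_i$ above $\bb$. Then $\pi_i$ maps $D_\delta$ into $D_i$, and
\begin{equation}\tag{$*$}
\bc\wedge\bb\le\bd\ \Longrightarrow\ \bc\wedge\pi_i(\bb)\le\bd\qquad(\bc,\bd\in\gB_i).
\end{equation}
If $\cf(\delta)$ differs from the length of one side, then unboundedly many $\bb_s$ on that side lie in a single $\gB_i$. Applying $\pi_i$ to the other side gives a solution in $\bfm_i$, as in \cite[4.8]{Sh1064}.

So assume $\cf(\delta)=\kappa=\theta>\aleph_0$. Let $\langle\delta_\xi:\xi<\kappa\rangle$ be increasing, continuous and cofinal in $\delta$, and put $\bb_\xi=\bb_{l_\xi}\wedge\bb_{r_\xi}$. For limit $\xi$, the element $\pi_{\delta_\xi}(\bb_\xi)$ lies above some $\bc_\xi\in D_{\delta_\zeta}$ with $\zeta<\xi$. By Fodor's lemma $\zeta$ is constant on an unbounded set $S$. Thin out $S$ so that $\bb_\xi\in\gB_{\delta_\eta}$ for $\xi<\eta$ in $S$.

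For such $\xi<\eta$ let $\bd=[l_\xi<r_\eta]\wedge[l_\eta<r_\xi]\in\gB_0$. We have $\bb_\xi\wedge\bb_\eta\le\bd$. By $(*)$ at $\delta_\eta$ we get $\bb_\xi\wedge\bc_\eta\le\bd$. By $(*)$ at $\delta_\xi$ we then get $\bc_\xi\wedge\bc_\eta\le\bd$. Split $S$ into two unbounded sets, one for each side. The $\bc_\xi$ now give a solution in $\bfm_{\delta_\zeta}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Necessity is \ref{basic}(2). For sufficiency, apply \ref{iter}(3) to the gaps whose type is not in $C$. By \ref{keep} we get $\cC(\bfm_{2^\lambda})=C$. Now use \ref{transfer}.
\end{proof}

\section{Prescribed cuts together with saturation}

The aim of this section is the following analogue of \ref{keep}.

\begin{theorem}\label{survive}
Let $(\kappa,\theta)\in C$ be wide. Suppose each $\ba^i$ is either tame or a gap of some type $(\mu,\nu)$ with $\{\mu,\nu\}\not\subseteq\{\kappa,\theta\}$. Then the generic $(\kappa,\theta)$-gap has no solution in $\bfm_{2^\lambda}$.
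\end{theorem}

Tameness is used through a finite lemma. Its proof exchanges adjacent letters, in the manner of Shelah's proof that an unstable theory has the independence property or the strict order property. It is related to the description of $\SOP_3$ by intervals in \cite{KRS}.

For $\mathbf n:\omega\to\omega$, call a family $K$ of finite sets \emph{$\mathbf n$-tame} if it is closed under subsets and the following holds for each $h$, with $n=\mathbf n(h)$. If $u_p,v_p$ ($p<n$) have size $\le h$ and $\bigcup_{p<k}u_p\cup\bigcup_{q\ge k}v_q\in K$ for all $k\le n$, then $u_p\cup v_q\in K$ for some $q\le p$.

\begin{claim}\label{swap}
Given $\mathbf n$ and $h,d<\omega$, there is $N\ge d$ with the following property. Let $K$ be $\mathbf n$-tame and let $Q$ be a linear order of size $N$. Let sets $u(\sigma,\tau)$ of size $\le h$ be given for all $\sigma,\tau\subseteq Q$ with $\sigma<\tau$ and $|\sigma|+|\tau|=d$. For disjoint $A,B\subseteq Q$ put
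\[
U(A,B)=\bigcup\{u(\sigma,\tau):\sigma\subseteq A,\ \tau\subseteq B,\ \sigma<\tau,\ |\sigma|+|\tau|=d\}.
\]
If $U(A,B)\in K$ whenever $A<B$, then there are $b_1<a_1<\dots<b_d<a_d$ with $U(\{a_1,\dots,a_d\},\{b_1,\dots,b_d\})\in K$.
\end{claim}

\begin{proof}
Suppose there are arbitrarily large counterexamples. The \emph{word} of $(A,B)$ is obtained by reading $A\cup B$ in order, writing $L$ for points of $A$ and $R$ for points of $B$. By Ramsey's theorem there are arbitrarily large counterexamples in which the truth of $U(A,B)\in K$ depends only on the word. Pass to a subsequence along which this truth value is eventually constant for each word. Call the word \emph{accepted} if the value is true. Subwords of accepted words are accepted, all words $L^aR^b$ are accepted, and $(RL)^d$ is not.

A \emph{stretching} of a word replaces each letter by a non-empty block of copies of it. Call a word \emph{robust} if all its stretchings are accepted. We show that if $w_1LRw_2$ is robust then so is $w_1RLw_2$. Starting from $L^dR^d$, this makes $(RL)^d$ robust, a contradiction.

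Consider a stretching $w_1'R^bL^aw_2'$. Let $h'=h\cdot2^{|w_1'|+|w_2'|+a+b}$ and $n=\mathbf n(h')$. In a late enough counterexample, lay out the word $w_1'(R^bL^a)^nw_2'$. Let $A,B$ be the points coming from $w_1',w_2'$, and let $B_0<A_0<\dots<B_{n-1}<A_{n-1}$ be the middle blocks. Put $u_p=U(A\cup A_p,B)$ and $v_q=U(A,B\cup B_q)$. These sets have size $\le h'$.

The set $\bigcup_{p<k}u_p\cup\bigcup_{q\ge k}v_q$ is contained in the set $U$ of a pair with the accepted word $w_1'L^{ak}R^{b(n-k)}w_2'$, so it is in $K$. Hence $u_p\cup v_q\in K$ for some $q\le p$. Since $B_q<A_p$, there are no $\sigma<\tau$ with $\sigma$ meeting $A_p$ and $\tau$ meeting $B_q$. So $u_p\cup v_q=U(A\cup A_p,B\cup B_q)$, and $w_1'R^bL^aw_2'$ is accepted.
\end{proof}

From now on assume the hypotheses of \ref{survive}, and suppose toward a contradiction that $\bar\bb=\langle\bb_s\rangle$ is a solution.

\begin{definition}
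Let $\chi$ be large and regular. Let $\gH$ be $(H(\chi),\in)$ with a well-ordering and with constants for $\kappa$, $\theta$, $\bar\bb$ and the iteration. The iteration includes, for each $i$, the gap or the sets $X^i_h$ witnessing tameness. ``Definable'' and the Skolem hull $\Sk$ refer to $\gH$. Fix a much larger regular $\chi'$ and $M\prec H(\chi')$ with $\gH\in M$, $|M|<\kappa$ and $M\cap\kappa\in\kappa$. Define the clubs
\begin{align*}
E_\kappa&=\{\gamma<\kappa:\Sk(\gamma\cup(M\cap\theta))\cap\kappa=\gamma\},\\
E_\theta&=\{\beta<\theta:\Sk(\beta)\cap\theta=\beta\}.
\end{align*}
Note that $E_\theta\in M$. For $\gamma\in E_\kappa$ and $\beta\in E_\theta\cap M$ put
\[
H(\gamma,\beta)=\Sk(\gamma\cup(M\cap\beta)).
\]
\end{definition}

\begin{claim}\label{hull}
Let $H=H(\gamma,\beta)$.

1) $H\cap\kappa=\gamma$ and $H\cap\theta\subseteq\beta$. Each element of $H$ is $F(\xi,\zeta)$, where $F$ is a function on $\kappa\times\theta$ definable without parameters, $\xi<\gamma$ and $\zeta\in M\cap\beta$.

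2) If $\gamma\le\gamma'$ and $\beta\le\beta'$, then $H(\gamma,\beta')\cap H(\gamma',\beta)=H$.

3) Let $\mu\in M\cap\beta$, and let $Z\in M$ be a set of at most $\kappa$ finite sequences from $\mu$. For each $z\in Z$ there is $Z'\in\Sk(M\cap\beta)$ with $z\in Z'\subseteq Z$.

4) If $\mu\in H$ is an infinite regular cardinal other than $\kappa,\theta$, then every $\rho\in H(\gamma',\beta')\cap\mu$ is below a member of $H\cap\mu$.
\end{claim}

\begin{proof}
1) Use the definition of the clubs and a definable coding of finite sequences.

2) Write an element of the intersection as $F(\xi,\zeta)$ with $\zeta\in M\cap\beta$ and $\xi<\kappa$ least. Then $\xi\in H(\gamma,\beta')\cap\kappa=\gamma$.

3) Let $\cP$ be the least family witnessing wideness for the set of finite sequences from $\mu$. Then $\cP\in M\cap\Sk(\beta)$ and $|\cP|<\beta$, so $\cP\subseteq\Sk(\beta)$. Some subfamily of size $<\kappa$ with union $Z$ belongs to $M$, and hence is a subset of $M$. Take a member $Z'$ of it containing $z$. By elementarity $M\cap\Sk(\beta)=\Sk(M\cap\beta)$.

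4) If $\mu<\kappa$ then $\mu\subseteq H$. Otherwise write $\rho=F(\xi,\zeta)$ with $\zeta\in M$. If $\mu>\theta$, use $\sup(\ran(F)\cap\mu)+1$. So let $\kappa<\mu<\theta$, and write $\mu=G(\xi_0,\zeta_0)$ as in (1). For those $\alpha<\kappa$ for which $G(\alpha,\zeta_0)$ is a regular cardinal strictly between $\kappa$ and $\theta$, put
\[
f(\alpha)=\sup\bigl(\{F(\alpha',\zeta):\alpha'<\kappa\}\cap G(\alpha,\zeta_0)\bigr)+1 .
\]
Then $f\in M$ and $\rho<f(\xi_0)<\mu$. The supremum of these cardinals $G(\alpha,\zeta_0)$ is below $\theta$ and definable from $\zeta_0$, so it lies in $M\cap\beta$. By (3), some restriction of $f$ defined at $\xi_0$ belongs to $H$. Hence $f(\xi_0)\in H$.
\end{proof}

\begin{definition}
A \emph{staircase} consists of $\gamma_0<\dots<\gamma_n$ in $E_\kappa$ and $\beta_0>\dots>\beta_n$ in $E_\theta\cap M$. We attach to it the hulls $H_p=H(\gamma_p,\beta_p)$ and, using the generic $(\kappa,\theta)$-gap, the element
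\[
\be=\bigwedge_{p=1}^n[r_{\beta_p}<l_{\gamma_{p-1}}]\in\gB_0 .
\]
\end{definition}

\begin{mc}\label{main}
For every $\delta\le2^\lambda$, every staircase and all $\bd_p\in D_\delta\cap H_p$ ($p\le n$), we have $\be\wedge\bigwedge_p\bd_p>0$.
\end{mc}

This proves \ref{survive}. Take a staircase with $n=1$, and let $\bd_0=\bb_{r_{\beta_1}}\in H_0$ and $\bd_1=\bb_{l_{\gamma_0}}\in H_1$. Since $\bar\bb$ is a solution, $\be\wedge\bd_0\wedge\bd_1=0$, a contradiction.

\begin{proof}[Proof of \ref{main}]
We use induction on $\delta$, for all staircases at once.

Let $\delta=0$. Each $\bd_p$ contains a basic neighbourhood of the standard point belonging to $H_p$. Give $l_\alpha$ the position $p-\frac14$, where $p$ is least with $\alpha<\gamma_p$ (and $p=n+1$ if there is none). Give $r_\beta$ the position $p+\frac14$, where $p$ is greatest with $\beta<\beta_p$ (and $p=-1$ if there is none). Order $I(\kappa,\theta)$ by position, breaking ties in the standard way. By \ref{hull}(1) this order is standard on each $H_p\cap I(\kappa,\theta)$. It puts $r_{\beta_p}$ before $l_{\gamma_{p-1}}$. With the other coordinates standard, it is a point of $\be\wedge\bigwedge_p\bd_p$.

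Now let $\delta>0$. Let $\varepsilon_p$ be least such that $\bd_p$ lies above a member of $D_{\varepsilon_p}$. Then $\varepsilon_p\in H_p$, it is not a limit ordinal, and such a member can be found in $H_p$. If all $\varepsilon_p<\delta$, the induction hypothesis applies. So assume $\delta=i+1$ and that $i$ lies in some $H_p$. Let $k$ be the least and $m$ the greatest such $p$. By \ref{hull}(2),
\[
i\in H(\gamma_k,\beta_m)\subseteq H_p\qquad(k\le p\le m).
\]
Choose $\bc_p\in D_i$ and a finite $u_p\subseteq X^i$, both in $H_p$, with $\bc_p\wedge y^i_{u_p}\le\bd_p$ and with $u_p=\emptyset$ for $p\notin[k,m]$. Suppose the conclusion fails. By \ref{iter}(1),
\begin{equation}\tag*{$(*)_1$}
\be\wedge\bigwedge_p\bc_p\wedge\ba^i\Bigl(\bigcup_pu_p\Bigr)=0 .
\end{equation}

\emph{Case 1: $\ba^i$ is a $(\mu,\nu)$-gap with $\{\mu,\nu\}\not\subseteq\{\kappa,\theta\}$.} By symmetry assume $\mu\notin\{\kappa,\theta\}$. By \ref{hull}(4), some left point $z\in H(\gamma_k,\beta_m)$ lies above all left points of $\bigcup_pu_p$. For $k\le p\le m$ we have $\st^i(u_p\cup\{z\})\in D_i\cap H_p$. The meet of these elements is below $\ba^i(\bigcup_pu_p)$. So $(*)_1$ contradicts the induction hypothesis.

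\emph{Case 2: $\ba^i$ is tame.} We shall arrange many copies of $(*)_1$, all with the same $i$, along a longer staircase.

\smallskip
\emph{Step 1: a rectangle of copies.} Fix $h$ such that all $u_p\in[X^i_h]^{\le h}$. Put $\gamma_{-1}=\beta_{n+1}=0$. By \ref{hull}(1) and coding, there are pairs
\[
x_p=(\gamma_{p-1},\xi_p)\in\gamma_p\times\gamma_p,\qquad z_p=(\beta_{p+1},\zeta_p)\in(M\cap\beta_p)^2
\]
and functions $F,F_p$, definable without parameters, with $i=F(x_k,z_m)$ and $(\bc_p,u_p)=F_p(x_p,z_p)$. Write $\hgt$ for the first coordinate of a pair, and call it the \emph{height}.

For $\bar x'\in(\kappa\times\kappa)^{n+1}$ and $\bar z'\in(\theta\times\theta)^{n+1}$, let $\Phi(\bar x',\bar z')$ say the following. The value $i'=F(x'_k,z'_m)$ is a stage of the iteration. Each $F_p(x'_p,z'_p)$ is a pair $(\bc'_p,u'_p)\in D_{i'}\times[X^{i'}_h]^{\le h}$, with $u'_p=\emptyset$ for $p\notin[k,m]$. Finally,
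\[
\bigwedge_{p=1}^n[r_{\hgt(z'_{p-1})}<l_{\hgt(x'_p)}]\wedge\bigwedge_p\bc'_p\wedge\ba^{i'}\Bigl(\bigcup_pu'_p\Bigr)=0 .
\]
By $(*)_1$, $\Phi(\bar x,\bar z)$ holds. The set $\{\bar x':\Phi(\bar x',\bar z)\}$ belongs to $M$. By \ref{hull}(3) it has a subset $Z\in\Sk(M\cap\beta_n)$ containing $\bar x$. Let $W=\{\bar z':\Phi(\bar x',\bar z')\text{ for all }\bar x'\in Z\}$. Then
\begin{equation}\tag*{$(*)_2$}
\bar x\in Z,\quad\bar z\in W,\quad Z,W\in\Sk(M\cap\beta_n),\quad\Phi\text{ holds on }Z\times W .
\end{equation}

Call the members of $Z$ \emph{extendible}. For $p<n$, call $\langle x'_0,\dots,x'_p\rangle$ extendible if it has extendible continuations by pairs $x'_{p+1}$ whose heights are unbounded in $\kappa$. By downward induction on $p$, each $\langle x_0,\dots,x_p\rangle$ is extendible. Otherwise the least strict bound on these heights would lie in $H(\gamma_p,\beta_n)\cap\kappa=\gamma_p$, whereas $\hgt(x_{p+1})=\gamma_p$.

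Define extendible final segments $\langle z'_p,\dots,z'_n\rangle$ in the same way, using $W$ and $\theta$. Each $\langle z_p,\dots,z_n\rangle$ is extendible, since a bound would lie in $\Sk(\beta_p)\cap\theta=\beta_p=\hgt(z_{p-1})$.

\smallskip
\emph{Step 2: the longer staircase.} Let $d=m-k$. Since $\ba^i$ is tame, there is one function $\mathbf n$ such that
\[
K_G=\{u\in[X^i_h]^{<\omega}:\ba^i(u)\in G\}
\]
is $\mathbf n$-tame for every ultrafilter $G$ on $\gB_i$. Take $N$ from \ref{swap}. Put $Q=\{k+1,\dots,k+N\}$ and $n'=n+N-d$.

A \emph{placement} is an increasing map $\pi:\{0,\dots,n+1\}\to\{0,\dots,n'+1\}$ with $\pi(p)=p$ for $p\le k$ and $\pi(p)=p+N-d$ for $p>m$. Thus placements correspond to the $d$-element subsets of $Q$. We choose a staircase $\langle\gamma'_q,\beta'_q:q\le n'\rangle$, and $\bar x^\pi\in Z$, $\bar z^\pi\in W$ for each placement $\pi$, so that:
\begin{enumerate}
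\item[(a)] $x^\pi_p=x_p$ and $\gamma'_p=\gamma_p$ for $p\le k$, while $z^\pi_p=z_p$ and $\beta'_{p+N-d}=\beta_p$ for $p\ge m$;
\item[(b)] $x^\pi_p$ depends only on $\pi{\restriction}[0,p]$, and $z^\pi_p$ only on $\pi{\restriction}[p+1,n+1]$;
\item[(c)] the coordinates of $x^\pi_p$ lie in $\gamma'_{\pi(p)}$, and those of $z^\pi_p$ lie in $M\cap\beta'_{\pi(p+1)-1}$;
\item[(d)] $\hgt(x^\pi_p)\ge\gamma'_{\pi(p)-1}$ and $\hgt(z^\pi_{p-1})\ge\beta'_{\pi(p)}$ for $1\le p\le n$.
\end{enumerate}
The objects prescribed by (a) satisfy the other clauses. Go through $q=k+1,\dots,n'$. For each $\pi{\restriction}[0,p]$ with $\pi(p)=q$, choose $x^\pi_p$ of height $\ge\gamma'_{q-1}$ keeping the segment extendible. Then choose $\gamma'_q\in E_\kappa$ above all ordinals chosen so far on this side.

Likewise go through $q=k+N,\dots,1$. For each $\pi{\restriction}[p,n+1]$ with $\pi(p)=q$, choose $z^\pi_{p-1}$ of height $\ge\beta'_q$ keeping the segment extendible. Then choose $\beta'_{q-1}\in E_\theta$ large enough. These choices can be made in $M$, because $W,E_\theta\in M$.

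Let $H'_q$ and $\be'$ belong to the new staircase. For placements $\pi,\varrho$ put
\[
(\bc^{\pi\varrho}_p,u^{\pi\varrho}_p)=F_p(x^\pi_p,z^\varrho_p).
\]
By $(*)_2$ and (a), $\Phi(\bar x^\pi,\bar z^\varrho)$ holds with $i'=i$. By (c),
\begin{equation}\tag*{$(*)_3$}
\bc^{\pi\varrho}_p,\ u^{\pi\varrho}_p\in H'_q\quad\text{whenever }\pi(p)\le q<\varrho(p+1).
\end{equation}
For subsets $\sigma<\tau$ of $Q$ with $|\sigma|+|\tau|=d$, put $u(\sigma,\tau)=u^{\pi\pi}_{k+|\sigma|}$, where $\pi$ is the placement of $\sigma\cup\tau$. Define $U$ as in \ref{swap}.

\smallskip
\emph{Step 3: the contradiction.} Each of the following finitely many elements lies in $D_i$ and in some $H'_q$.
\begin{enumerate}
\item[(i)] $\bc^{\pi\varrho}_p$, whenever $\pi(p)<\varrho(p+1)$. This is $(*)_3$.
\item[(ii)] $\ba^i\bigl(U(Q\cap[0,q],Q\setminus[0,q])\bigr)$, for $k\le q\le k+N$. Here we use $(*)_3$ and $i\in H(\gamma_k,\beta_m)\subseteq H'_q$.
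\item[(iii)] $\st$ of the set of those $l_\alpha$ for which $\alpha$ is some $\hgt(x^\pi_p)$ or some $\gamma'_q$ with $q<n'$. This lies in $H'_{n'}$.
\item[(iv)] $\st$ of the set of those $r_\beta$ for which $\beta$ is some $\hgt(z^\pi_p)$ or some $\beta'_q$ with $q>0$. This lies in $H'_0$.
\end{enumerate}
By the induction hypothesis for $i$, some ultrafilter $G$ on $\gB_i$ contains $\be'$ and all these elements. By (ii), Claim \ref{swap} applies to $K_G$ and gives $b_1<a_1<\dots<b_d<a_d$. Let $\pi$ be the placement of the $a$'s and $\varrho$ that of the $b$'s. Then
\[
\varrho(p)\le\pi(p)<\varrho(p+1)\qquad(p\le n).
\]
By (i), all $\bc^{\pi\varrho}_p$ are in $G$. By (b), for $k\le p\le m$,
\[
u^{\pi\varrho}_p=u(\{a_1,\dots,a_{p-k}\},\{b_{p-k+1},\dots,b_d\}),
\]
so $\ba^i(\bigcup_pu^{\pi\varrho}_p)\in G$. Finally let $1\le p\le n$ and $q=\pi(p)$. By (d), (iii), (iv) and $\be'\in G$, the linear order determined by $G$ satisfies
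\[
r_{\hgt(z^\varrho_{p-1})}\le r_{\beta'_q}<l_{\gamma'_{q-1}}\le l_{\hgt(x^\pi_p)} .
\]
So $G$ contains the meet which $\Phi(\bar x^\pi,\bar z^\varrho)$ declares to be $0$. This is the required contradiction.
\end{proof}

\section{When symmetric cuts do suffice}

In this section $D$ is a regular filter on $\lambda$. The first claim collects known arguments from \cite{MS16} and \cite[\S\S1--2]{Sh1064}, in the form needed for filters.

\begin{claim}\label{trees}
Let $\nu\le\lambda$ be regular and let $\theta\le\lambda^+$.

1) If $(\nu,\nu)\notin\cC(D)$, then for every set $Z$, each increasing $\nu$-sequence in $({}^{\omega>}Z,\trianglelefteq)^\lambda/D$ has an upper bound.

2) If each increasing sequence of length $\le\nu$ in $({}^{\omega>}\omega,\trianglelefteq)^\lambda/D$ has an upper bound, then $(\nu,\nu)\notin\cC(D)$.

3) If $\cC(D)$ has no pair with both entries $<\theta$, then every problem on a set of size $<\theta$ is solvable.
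\end{claim}

\begin{proof}
1) Represent the nodes of ${}^{\omega>}Z$ by closed intervals of a linear order, nested along branches and disjoint for incomparable nodes. By \ref{basic}(4), some function lies a.e.\ in the interval of each term of the sequence. Nodes whose intervals share a point are comparable, so \ref{basic}(3) gives a bound.

2) Let $\langle[f_\alpha,g_\alpha]:\alpha<\nu\rangle$ be nested intervals in $\omega^\lambda/D$. In the power of the tree of finite sequences of intervals of $\omega$, choose an increasing sequence $\langle\eta_\alpha\rangle$ such that, a.e., $\eta_\alpha$ ends with $[f_\alpha,g_\alpha]$ and all its terms contain this interval. At step $\alpha$, take an upper bound of the earlier terms, keep its longest initial segment whose terms contain $[f_\alpha,g_\alpha]$, and append that interval. At the end take an upper bound, keep its longest initial segment whose terms have a common point, and choose such a point.

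3) We first show that if $L\le R$ are non-empty subsets of $\omega^\lambda/D$ of size $<\theta$, then some element lies between them. Use induction on $(|L|,|R|)$, ordered lexicographically. If either set is finite, take a pointwise maximum or minimum. Otherwise the induction hypothesis lets us replace $L$ by an increasing chain that dominates it and lies below $R$. It then lets us replace $R$ in the same way by a decreasing chain. Now apply \ref{basic}(4).

Let $\ba$ be a problem on a cardinal $\mu<\theta$. Choose an increasing sequence $\langle\eta_\alpha:\alpha\le\mu\rangle$ in $({}^{\omega>}\mu)^\lambda/D$ such that for each finite $u$ we have $j\in\ba(\ran\eta_\alpha(j)\cup u)$ a.e. Start with the empty sequence, and append $\alpha$ at step $\alpha+1$.

At a limit $\alpha$, take an upper bound $\eta$ by (1). Let $n_u(j)$ be the greatest $n\le|\eta(j)|$ with $j\in\ba(\ran(\eta(j){\restriction}n)\cup u)$, or $0$ if there is none. Then $|\eta_\beta|\le n_u$ a.e.\ for $\beta<\alpha$. Take $n$ between the two families and let $\eta_\alpha=\eta{\restriction}n$. The sets $\{j:\alpha\in\ran\eta_\mu(j)\text{ and }j\in\ba(\ran\eta_\mu(j))\}$, for $\alpha<\mu$, form a solution.
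\end{proof}

\begin{remark}
Thus the least length of an unbounded increasing sequence in $({}^{\omega>}\omega)^\lambda/D$, or equivalently in $({}^{\omega>}2)^\lambda/D$, is the least $\nu$ with $(\nu,\nu)\in\cC(D)$. It exceeds $\lambda$ if there is no such $\nu$. So Theorem A also gives clause (b) of \cite[4.11]{Sh1064} when $\theta_1\ne\theta_2$, and that clause requires this restriction.
\end{remark}

\begin{claim}\label{star}
Let $T_*$ be the theory of $({}^{\omega>}\omega,\trianglelefteq,R)$, where $R$ is a random graph on the universe. Let
\[
\Delta_*=\{\,y\trianglelefteq x_0,\quad y_1=y_2\to x_1=y_0,\quad x_2Ry,\quad\neg x_2Ry\,\}.
\]

1) $(T_*,\Delta_*)$ is $\NSOP_3$.

2) If $D$ is good for $(T_*,\Delta_*)$, then $D$ glues and $\cC(D)$ contains no pair of the form $(\theta,\theta)$ or $(\aleph_0,\theta)$.
\end{claim}

\begin{proof}
1) A finite set of instances is consistent iff each two of them are. So $\SOP_3$ and Ramsey's theorem would give instances $\varphi_0,\varphi_1$ of one formula and $\psi_0,\psi_1$ of one formula, all in the same variable, such that
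\begin{gather*}
\{\varphi_1,\varphi_0\},\ \{\varphi_0,\psi_1\},\ \{\psi_1,\psi_0\}\text{ are consistent,}\\
\{\varphi_0,\psi_0\},\ \{\varphi_1,\psi_0\},\ \{\varphi_1,\psi_1\}\text{ are inconsistent.}
\end{gather*}
For $x_0$, consistency means comparability of the parameters. The lower of the parameters of $\varphi_0,\psi_1$ is then comparable with all four, which is impossible. For $x_1$, all four instances prescribe a value by the second line, and the values are equal by the first. This contradicts the second line. For $x_2$, the second line makes all parameters equal and the signs of the two formulas opposite. So $\{\varphi_0,\psi_1\}$ is inconsistent.

2) The second formula gives gluing. The first excludes $(\theta,\theta)$, by \ref{trees}(2). Let $f_n$ ($n<\omega$) and $g_\beta$ ($\beta<\theta$) be the two sides of an increasing map $I(\aleph_0,\theta)\to\omega^\lambda/D$. Let $n_\beta(j)$ be the least $n$ with $g_\beta(j)<f_n(j)$, or $\omega$ if there is none. Take distinct vertices $e_n$ ($n\le\omega$). Since $n_\beta>n$ a.e., the type
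\[
\{xRe_n:n<\omega\}\cup\{\neg xRe_{n_\beta}:\beta<\theta\}
\]
is finitely satisfiable. Let $x$ realize it. On the intersection of $\bigcap_{k\le n}[xRe_k]$ and $[\neg xRe_{n_\beta}]$ we have $f_n\le g_\beta$. So these sets solve the gap.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply \ref{iter}(3) to the tame problems and the gaps of types $(\mu,\nu)\notin C$ with $\mu\neq\nu$. Let $D$ be the filter on $\lambda$ given by \ref{transfer}. By \ref{survive}, $C\subseteq\cC(D)$. By \ref{tame}, $D$ is good for exactly the $\NSOP_3$ pairs. By \ref{star}, $\cC(D)$ contains no pair $(\nu,\nu)$. Hence $\cC(D)=C$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $f_\alpha$ ($\alpha<\kappa$) and $g_\beta$ ($\beta<\theta$) be the two sides of an increasing map $I(\kappa,\theta)\to\omega^\lambda/D$. Call $w\in\omega^\lambda$ \emph{correct on} $E$ if each inequality $f_\alpha\le w$ and $w\le g_\beta$ holds a.e.\ on $E$. We need a function correct on $\lambda$. By \ref{trees}(3) and \ref{basic}(3), fewer than $\theta$ pointwise conditions can each be met a.e.\ by a single function, provided any finitely many can.

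Let $h_\beta:\kappa\to\mu$ ($\beta<\theta$) witness narrowness. Choose $\rho:[\theta]^2\to\kappa$ so that $h_\beta(\alpha)=h_\gamma(\alpha)$ implies $\alpha<\rho(\beta,\gamma)$.

\smallskip
$(*)_1$ \emph{There are $v_\beta\in\omega^\lambda$ such that $v_\beta\le g_\xi$ a.e.\ for all $\beta,\xi<\theta$, and $f_{\rho(\beta,\gamma)}\le\max(v_\beta,v_\gamma)$ a.e.\ for $\beta\ne\gamma$.}

A \emph{record at $j$} is a finite sequence $(Y_1,n_1),(Y_2,n_2),\dots$ in which each $Y_k\subseteq\theta$ is finite, $n_1\ge n_2\ge\cdots$ are natural numbers, and $f_{\rho(\beta,\gamma)}(j)\le n_k$ for distinct $\beta,\gamma\in Y_k$. Choose $\eta_\xi$ by recursion on $\xi<\theta$ so that:
\begin{enumerate}
\item[(a)] a.e., $\eta_\xi(j)$ is a record at $j$ whose last term is $(Y,g_\xi(j))$ with $\xi\in Y$;
\item[(b)] for each $\beta<\xi$, a.e., $\eta_\xi$ extends $\eta_\beta$ and $\beta\in Y_k$ for $|\eta_\beta|\le k\le|\eta_\xi|$.
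\end{enumerate}
These are fewer than $\theta$ conditions. Condition (a), together with (b) for $\beta$ in a finite set $u\subseteq\xi$, is met by appending $(u\cup\{\xi\},g_\xi)$ to $\eta_{\max u}$ (or to the empty sequence if $u=\emptyset$). So the recursion continues.

By \ref{trees}(1) there is an upper bound $\eta$. Shortening it, we may assume each $\eta(j)$ is a record at $j$. In this record let $k_\beta(j)$ be the last position such that $\beta\in Y_k$ throughout $|\eta_\beta(j)|\le k\le k_\beta(j)$. Let $v_\beta(j)=n_{k_\beta(j)}$. This is defined a.e.; elsewhere use $0$. For each $\xi$ we have $k_\beta\ge|\eta_\xi|$ a.e., so $v_\beta\le g_\xi$ a.e. At the position $k=\min(k_\beta,k_\gamma)$ we have, a.e., $\beta,\gamma\in Y_k$ and $n_k=\max(v_\beta,v_\gamma)$. This proves $(*)_1$.

\smallskip
$(*)_2$ \emph{Let $w_s,E_s$ satisfy the hypothesis of gluing. Let $\Gamma$ be a set of inequalities of the forms $f_\alpha\le w$ and $w\le g_\beta$, each satisfied by each $w_s$ a.e.\ on $E_s$. Then there are $w$ and $E$ such that $E_s\subseteq E$ modulo $D$, $w=w_s$ a.e.\ on $E_s$, and $w$ satisfies each member of $\Gamma$ a.e.\ on $E$.}

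Glue the $w_s$ to obtain $w$. The set where $w$ fails a given member of $\Gamma$ is disjoint modulo $D$ from each $E_s$. So we can glue the constant $1$ on the sets $E_s$ with the constant $0$ on these failure sets. Let $E$ be the set where the result is $1$.

\smallskip
$(*)_3$ \emph{There is $f^*$ such that $f_\alpha\le f^*$ a.e.\ for all $\alpha$, and each $v_\beta$ is correct on $G_\beta=[g_\beta<f^*]$.}

Fix $\alpha<\kappa$ and $\zeta<\mu$. By $(*)_1$ and the choice of $\rho$, the sets $[v_\beta<f_\alpha]$ with $h_\beta(\alpha)=\zeta$ are pairwise disjoint modulo $D$. Apply $(*)_2$ to the functions $g_\beta$ on these sets, with $\Gamma=\{f_{\alpha'}\le w:\alpha'<\kappa\}$. Let $f^*_{\alpha,\zeta}$ be $w$ on $E$ and $g_0$ elsewhere. It lies above every $f_{\alpha'}$ a.e., and it equals $g_\beta$ a.e.\ on $[v_\beta<f_\alpha]$ whenever $h_\beta(\alpha)=\zeta$.

Since $\kappa\cdot\mu<\theta$, some $f^*$ lies above all $f_\alpha$ and below all $f^*_{\alpha,\zeta}$. For any $\alpha,\beta$ we then have $f^*\le g_\beta$ a.e.\ on $[v_\beta<f_\alpha]$. So $f_\alpha\le v_\beta$ a.e.\ on $G_\beta$. Together with $(*)_1$ this proves $(*)_3$.

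\smallskip
The sets $G_\beta$ increase modulo $D$. By recursion on $\beta<\theta$, choose $w_\beta$ correct on $G_\beta$ and equal to $w_\gamma$ a.e.\ on $G_\gamma$ for each $\gamma<\beta$. To do so, apply $(*)_2$ to the earlier $w_\gamma,G_\gamma$, with $\Gamma$ the set of all the inequalities. Let $w_\beta$ be $w$ on $E$ and $v_\beta$ elsewhere.

Finally apply $(*)_2$ in the same way to all the $w_\beta,G_\beta$. The resulting $w$ is correct on $E$. As $E$ contains each $G_\beta$ modulo $D$, the function $f^*$ is correct on $\lambda\setminus E$. Combining the two gives a function correct on $\lambda$.
\end{proof}

\section{Sharpness and consequences}

\begin{claim}\label{first}
1) Suppose $D$ is good for $(T_*,\Delta_*)$, and $(\kappa,\theta)\in\cC(D)$ with $\kappa\le\theta$ and $\theta$ least possible. Then $\aleph_0<\kappa<\theta$, and $(\kappa,\theta)$ is not narrow.

2) $(\kappa,\theta)$ is narrow if $\theta=\mu^+$ with $\cf(\mu)=\kappa$. It is also narrow if $\kappa<\theta$ and $\mu^{<\kappa}<\theta\le\mu^\kappa$ for some $\mu$.
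\end{claim}

\begin{proof}
1) Combine \ref{star}(2) with Theorem C.

2) In the first case choose the functions recursively. Write the at most $\mu$ earlier ones as an increasing union of sets $S_\alpha$ ($\alpha<\kappa$) of size $<\mu$. Choose $h(\alpha)\notin\{h'(\alpha):h'\in S_\alpha\}$. In the second case use the functions $\alpha\mapsto\eta{\restriction}\alpha$ for $\eta\in{}^\kappa\mu$.
\end{proof}

\begin{conclusion}
For infinite regular $\kappa\le\theta\le\lambda$, let $\boxplus$ be the statement that some regular filter on $\lambda$ is good for all $\NSOP_3$ pairs and has spectrum $\{(\kappa,\theta),(\theta,\kappa)\}$.

1) Assume GCH. Then $\boxplus$ holds iff $\aleph_0<\kappa<\theta$ and $\theta$ is not the successor of a cardinal of cofinality $\kappa$.

2) Assume instead that $\mu^{<\kappa}<\theta$ for all $\mu<\theta$. Then $\boxplus$ holds iff $\kappa>\aleph_0$ and $\mu^\kappa<\theta$ for all $\mu<\theta$.
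\end{conclusion}

\begin{proof}
Necessity follows from \ref{first}. For sufficiency, by Theorem B we need only check wideness. This is immediate in (2). In (1) let $\kappa\le\mu<\theta$. If $\mu^\kappa<\theta$, use all subsets of $\mu$ of size $\le\kappa$. Otherwise $\theta=\mu^+$ and $\cf(\mu)\le\kappa$, hence $\cf(\mu)<\kappa$. Then use the bounded subsets of $\mu$.
\end{proof}

\begin{conclusion}
Consider the statement that a pair $(T,\Delta)$ is $\rp_\lambda$-maximal iff it has $\SOP_3$.

1) It fails for $\lambda\le\aleph_2$ and holds for $\lambda>2^{\aleph_1}$.

2) If $2^{\aleph_0}\le\aleph_2$, then it holds for $\lambda=\aleph_3$ iff $2^{\aleph_1}=\aleph_2$. In particular, for $\lambda=\aleph_3$ it is independent of ZFC.
\end{conclusion}

\begin{proof}
By \ref{trees}(3), a filter with empty spectrum is good, hence good for every pair. So $\SOP_3$ pairs are maximal, by \ref{tame}(2). If $\lambda>2^{\aleph_1}$, Theorem B for the wide pair $(\aleph_1,(2^{\aleph_1})^+)$ shows that no other pair is maximal.

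Now suppose $\lambda\le\aleph_2$, or that $\lambda=\aleph_3$ and $2^{\aleph_0}\le\aleph_2<2^{\aleph_1}$. By \ref{first}(2), all pairs $\aleph_0<\kappa<\theta\le\lambda$ are narrow. By \ref{first}(1), every filter good for $(T_*,\Delta_*)$ has empty spectrum. So this $\NSOP_3$ pair is maximal.
\end{proof}

\begin{conclusion}
Let $M$ be a countably infinite set, with a predicate for each relation definable from equality. For each uncountable $\lambda$ there is a regular filter $D$ on $\lambda$ such that $M^\lambda/D$ is not $(\lambda^+,\text{atomic})$-saturated.
\end{conclusion}

\begin{proof}
Take $\cC(D)=\{(\aleph_0,\aleph_1),(\aleph_1,\aleph_0)\}$. The pair $(\aleph_0,\aleph_1)$ is narrow, so by Theorem C, $D$ does not glue. Hence some type of size $\le\lambda$ in the formula $y_1=y_2\to x=y_0$ is omitted.
\end{proof}

The theory of $M$ is stable without the finite cover property, and $|\omega^\lambda/D|=2^\lambda$ for regular $D$. So this refutes \cite[Conjecture 0.5]{Sh1064}.

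\end{document}
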